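\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\rk}{rk}

\title{The minimum number of ordinary and elementary flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ points that span real projective $d$-space, with no assumption of general position. A $k$-flat spanned by the points is ordinary if all but one of its points lie in a $(k-1)$-flat, and elementary if it contains exactly $k+1$ points. We solve the Dirac--Motzkin problem for ordinary $k$-flats whenever $2\le k\le d-2$ and $n$ is large: the minimum number is
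$\binom{d-1}{k}(n-d+1)+\binom{d-1}{k+1}+\binom{d-1}{k-1}$,
and it is attained only when all but $d-1$ points are collinear. For large $n$ we also find the exact minimum number of three-point planes in every dimension $d\ge5$, and of elementary $k$-flats in every dimension $d\ge 9k^2$. These results follow from a structure theorem for sets with $O(n)$ ordinary or elementary flats. The proofs use Hansen's method, Lund's theorem on spanned flats, and Green and Tao's theorem on ordinary lines.
\end{abstract}

\section{Introduction}

A line is \emph{ordinary} for a finite point set if exactly two of the points lie on it. By the Sylvester--Gallai theorem, a non-collinear set in the real plane always has such a line, and the Dirac--Motzkin problem asks how many it must have. Green and Tao \cite{GT} showed that for $n$ points, with $n$ large, the answer is
\[
f(n)=\begin{cases} n/2 & \text{if $n$ is even},\\ 3\lfloor n/4\rfloor & \text{if $n$ is odd}.\end{cases}
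\]

There are two classical ways to pass from lines to flats of higher dimension.

\begin{definition}
Let $P\subset\RP^d$ be finite. A $k$-flat spanned by points of $P$ is \emph{elementary} if it contains exactly $k+1$ points of $P$. It is \emph{ordinary} if all but one of its points of $P$ lie in a $(k-1)$-flat.
\end{definition}

Motzkin \cite{M} observed that a set spanning $3$-space need not have an elementary plane, and proved that it has an ordinary plane. Hansen \cite{H65} proved that a set spanning $\RP^d$ has ordinary $k$-flats for all $k<d$. As a consequence it has elementary $k$-flats once $d\ge 2k$; see Bonnice and Edelstein \cite{BE}.

Much less is known about the number of these flats. In $3$-space, Bonnice and Kelly \cite{BK} found at least $3n/11$ ordinary planes, and Hansen \cite{H80} improved this to $2n/5$. Ordinary lines in space were counted by Basit, Dvir, Saraf and Wolf \cite{BDSW}, de Zeeuw \cite{dZ}, and Kroeker and Lund \cite{KL}. For $k\ge2$, we know of no published determination of the minimum for large $n$ that does not assume the points to be in general position.

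We make no such assumption. We begin by describing the sets for which the number of ordinary or elementary flats is linear.

\begin{theorem}\label{thm:structure}
Let $k\ge2$ and $K>0$, and let $P$ be a set of $n$ points spanning $\RP^d$.
\begin{enumerate}
\item[\rm(i)] If $d\ge k+2$ and $P$ has at most $Kn$ ordinary $k$-flats, then some line contains all but $O_d(K)$ points of $P$.
\item[\rm(ii)] If $d\ge 2k+1$ and $P$ has at most $Kn$ elementary $k$-flats, then some plane contains all but $O_{d,K}(1)$ points of $P$.
\end{enumerate}
\end{theorem}

The first part leads to the solution of the Dirac--Motzkin problem for ordinary flats of codimension at least two.

\begin{theorem}\label{thm:ordinary}
Let $2\le k\le d-2$, and let $n$ be large in terms of $d$. Every set of $n$ points spanning $\RP^d$ has at least
\[
\binom{d-1}{k}(n-d+1)+\binom{d-1}{k+1}+\binom{d-1}{k-1}
\]
ordinary $k$-flats. Equality holds if and only if $n-d+1$ of the points are collinear.
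\end{theorem}

For instance, the minimum number of ordinary planes in $4$-space is $3n-5$. For elementary flats the extremal sets are built from the planar ones, and the answer depends on parity.

\begin{theorem}\label{thm:elementary}
Let $k\ge2$ and $d\ge 2k+1$, and let $n$ be large in terms of $d$. The minimum number of elementary $k$-flats of a set of $n$ points spanning $\RP^d$ is $\Theta_d(n)$. If $k=2$ and $d\ge6$, or if $k\ge3$ and $d\ge9k^2$, it equals
\begin{equation}\label{eq:main}
\binom{d-2}{k-1}f(n-d+2)+\binom{d-2}{k}(n-d+2)+\binom{d-2}{k+1}.
\end{equation}
If $k=2$ and $d=5$, it equals $\frac92(n-3)+1$ for odd $n$ and $5(n-4)$ for even $n$.
\end{theorem}

We do not settle the two boundary cases, namely ordinary hyperplanes and elementary $k$-flats in dimension $2k$. Nor do we find the exact minimum in Theorem~\ref{thm:elementary} when $k\ge3$ and $d<9k^2$. An example at the end of Section~\ref{sec:extremal} shows that \eqref{eq:main} does not hold throughout that range. Our argument gives no explicit threshold for $n$.

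\subsection*{Relation to previous work}

The closest earlier result is de Zeeuw's theorem \cite{dZ} that a set in $3$-space has quadratically many ordinary lines unless almost all of it is coplanar. He finds many spanned planes and applies the Sylvester--Gallai theorem in each. He then uses Green and Tao's theorem for almost coplanar sets. We follow this plan, with Hansen's theorem in place of the Sylvester--Gallai theorem, and with the results of Lund \cite{L} and Do \cite{D} supplying the spanned flats.

The difficulty is that there need not be many spanned flats to work in. The points may lie almost entirely on several flats of small dimension, and these flats need not be independent. In Section~\ref{sec:covers} we show that such a set has many sections that split as direct sums, in a controlled way and in every dimension that we need. The flats we want are then assembled from the summands.

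Lemma~\ref{lem:hansen} is a version of Hansen's argument \cite{H65}. We include the proof because we need two further consequences of it. The count of nearest hyperplanes in Lemma~\ref{lem:finite} follows the idea of Kelly and Moser \cite{KM}.

\section{Notation and tools}\label{sec:tools}

From now on, implied constants may depend on $d$. We identify flats of $\RP^d$ with subspaces of $\RR^{d+1}$, and points with nonzero vectors representing them. The \emph{rank} $\rk A$ of a flat $A$ is its dimension as a subspace, so a $k$-flat has rank $k+1$. We write $A+B$ for the span of $A$ and $B$, and call them \emph{skew} if $A\cap B=0$. A flat is \emph{spanned} if it is the span of points of the set $P$ under discussion. The zero flat counts as spanned and elementary. A spanned flat of rank $i$ lies in at most $|P|^t$ spanned flats of rank $i+t$.

An ordinary flat has the form $T+s$, where $T$ is spanned and $s$ is the only point of $P$ in $(T+s)\setminus T$. We call $T$ a \emph{follower} of the flat. We write $e_i(P)$ for the number of elementary flats of \emph{rank} $i$.

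\subsection{Lines and spanned flats}

\begin{theorem}[Melchior \cite{Me}; Green and Tao \cite{GT}]\label{thm:plane}
A set of $n$ non-collinear points in $\RP^2$ has at least three ordinary lines. For large $n$, the minimum number of ordinary lines of such a set is $f(n)$.
\end{theorem}

Let $u_t(P)$ be the least number of points of $P$ missed by a family of flats whose dimensions are positive and sum to at most $t$. Thus $u_0(P)=|P|$. The following is a special case of \cite[Theorem~2]{L}; it is trivial for $t=0$.

\begin{theorem}[Lund]\label{thm:lund}
For each $t\ge0$ there are $c_t,C_t>0$ such that every finite set $P$ in real projective space with $u_t(P)\ge C_t$ spans at least $c_t\,u_t(P)^{t+1}$ flats of rank $t+1$.
\end{theorem}

We also use a well-known fact about incidence matrices (see Kung \cite{K}).

\begin{lemma}\label{lem:radon}
Let $Y$ be a finite set spanning a flat $F$ of rank at least $2$. The indicator functions of the spanned hyperplanes of $F$ span $\RR^Y$.
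\end{lemma}

\begin{proof}
Let $U$ be their span. If $T$ is spanned and $\rk T\le\rk F-2$, the spanned flats $H_1,\dots,H_m$ of rank $\rk T+1$ through $T$ partition $Y\setminus T$, and $m\ge2$. Hence $(m-1)1_T=\sum_i1_{H_i}-1_F$. By downward induction, $1_T+c_T1_F\in U$ for some $c_T>0$. Taking $T=0$ gives $1_F\in U$. So $U$ contains the indicator of every spanned flat, and in particular of every point.
\end{proof}

\subsection{Hansen's theorem}

In this subsection $P$ spans a space of rank $r$. A vector is \emph{generic} if it lies on no spanned hyperplane. For a hyperplane $H$, let $\ell_H$ be a linear functional with kernel $H$.

\begin{lemma}[Hansen]\label{lem:hansen}
Let $|P|>r\ge2$ and let $q$ be generic. There are an ordinary hyperplane $T+s$ with follower $T$, and functionals $\ell_1,\ell_2$ whose kernels are spanned hyperplanes through $T$, such that
\[
\ell_1(s)=\ell_2(s)=1\quad\text{and}\quad \ell_1(q)<0<\ell_2(q).
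\]
\end{lemma}

\begin{proof}
We use induction on $r$. Suppose first that all spanned hyperplanes are elementary, as happens when $r=2$. Let $T$ be any spanned flat of rank $r-2$. At least three points lie off $T$, and they are distinct modulo $T$. Choose coordinates modulo $T$ in which $q=(0,1)$ and three of these points are $(1,t_1)$, $s=(1,0)$ and $(1,t_2)$, with $t_2<0<t_1$. Then $\ell_i(x,y)=x-y/t_i$ will do.

Otherwise, let $p\in P$ be any point that is missed by some non-elementary spanned hyperplane. Among such hyperplanes choose $H$ to maximise $|\ell_H(q)/\ell_H(p)|$. Scale $\ell_H$ and $p$ so that $\ell_H(q)=\ell_H(p)=1$. The vector $q-p\in H$ is generic for $P\cap H$, so induction gives $T,s,\ell_1,\ell_2$ in $H$. Let $G_i\subset H$ be the kernel of $\ell_i$, and extend $\ell_i$ by $\ell_i(p)=0$. Then $\ell_i(q)=\ell_i(q-p)$.

If $s$ is the only point of $P$ in $(T+p+s)\setminus(T+p)$, then $T+p,s,\ell_1,\ell_2$ are as required. If there is another such point, it is not in $H$, so we can write it as $x=p+\lambda s+t$ with $\lambda\ne0$ and $t\in T$. Choose $i$ so that $\ell=\ell_i/\lambda$ is negative at $q$. The functional $\ell_H-\ell$ has kernel $G_i+x$. It equals $1$ at $p$ and exceeds $1$ at $q$. By the choice of $H$, the hyperplane $G_i+x$ is elementary, and so $G_i,x,\ell,\ell_H$ are as required.
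\end{proof}

For fixed generic $q$, say that $H$ is \emph{nearest} to $p\in P$ if it maximises $|\ell_H(q)/\ell_H(p)|$ among all spanned hyperplanes missing $p$.

\begin{corollary}\label{cor:hansen}
Let $r\ge2$.
\begin{enumerate}
\item[\rm(i)] The set $P$ has at least two ordinary hyperplanes.
\item[\rm(ii)] Every $p\in P$ has an elementary nearest hyperplane or lies in a follower of an ordinary hyperplane.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) This is clear if $|P|=r$. Otherwise Lemma~\ref{lem:hansen} gives an ordinary hyperplane $F$. Take $q_0\in F$ on no other spanned hyperplane, and apply the lemma to a sequence of generic vectors tending to $q_0$. With fixed representatives for the points, some $T,s,\ell_1,\ell_2$ occur infinitely often, so $\ell_1(q_0)\le0\le\ell_2(q_0)$. If $T+s=F$, then $\ell_1=\ell_2$ on $F$, and hence $\ell_1(q_0)=0$. This contradicts the choice of $q_0$.

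(ii) If a hyperplane $H$ nearest to $p$ is not elementary, use this $p$ and $H$ in the proof of Lemma~\ref{lem:hansen}. The point $x$ cannot exist, so $T+p$ is a follower.
\end{proof}

\subsection{Elementary flats}

\begin{lemma}\label{lem:basic}
Let $i\ge1$ and let $P$ span a space of rank $r\ge2i-1$. Then $e_i(P)\ge\binom{r-i+1}{i}$. Moreover, for every hyperplane $F$, at least $\binom{r-i}{i-1}$ elementary flats of rank $i$ are not contained in $F$. In particular, the elementary flats of rank $i$ span the space.
\end{lemma}

\begin{proof}
We use induction on $r$. The case $i=1$ is clear, so let $i\ge2$. Both bounds vanish in rank $2i-2$, so they may be used in that rank too. By Corollary~\ref{cor:hansen} there is an ordinary hyperplane $T+s\ne F$. Let $G$ be another spanned hyperplane through $T$, so that $s\notin G$. If $R\subseteq T$ is elementary, so is $R+s$. Thus
\[
e_i(P)\ge e_i(P\cap G)+e_{i-1}(P\cap T)\ge\binom{r-i}{i}+\binom{r-i}{i-1}=\binom{r-i+1}{i}.
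\]
If $s\notin F$, the flats $R+s$ alone give the second bound. If $s\in F$, then neither $T$ nor $G$ lies in $F$. The same two families then contain at least $\binom{r-i-1}{i-1}+\binom{r-i-1}{i-2}=\binom{r-i}{i-1}$ flats not in $F$.
\end{proof}

\begin{lemma}\label{lem:finite}
If $P$ spans a space of rank $2i-1$ and $e_i(P)\le N$, then $|P|$ is bounded in terms of $i$ and $N$.
\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=1$ being trivial. Let $Z$ be the set of points of $P$ on elementary flats of rank $i$, so $|Z|\le iN$. We bound the two kinds of points in Corollary~\ref{cor:hansen}(ii).

A follower $T$ of an ordinary hyperplane $T+s$ has rank $2i-3$. Each of its elementary flats $R$ of rank $i-1$ gives an elementary flat $R+s$. By induction $|P\cap T|$ is bounded. By Lemma~\ref{lem:basic}, $T$ is the span of a subset of $Z$, so the number of followers is bounded as well.

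An elementary hyperplane $H$ has rank $2i-2\ge i$, so it too is the span of a subset of $Z$. It remains to show that $H$ is nearest to boundedly many points. Put $H$ at infinity, and take affine coordinates $x_1,\dots,x_{2i-2}$ whose axes point towards the points of $P\cap H$. Suppose that $H$ is nearest to both $p$ and $p'$, and that $x_t(p)\ne x_t(p')$. The hyperplane $x_t=x_t(p')$ is spanned, and comparing it with $H$ gives
\[
0<|x_t(q)-x_t(p')|\le|x_t(p)-x_t(p')|.
\]
The same holds with $p$ and $p'$ exchanged, so $x_t(q)$ lies strictly between $x_t(p)$ and $x_t(p')$. Hence each coordinate takes at most two values on the points to which $H$ is nearest, and there are at most $2^{2i-2}$ such points.
\end{proof}

\section{Sets almost covered by flats}\label{sec:covers}

In this section $P$ runs through a sequence of sets spanning $\RP^d$ with $n=|P|\to\infty$. Asymptotic notation refers to this sequence, and its constants may depend on the sequence.

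Pass to a subsequence on which $u_t(P)/n$ converges for each $t\le d$. Let $\sigma$ be the least $t$ for which the limit is zero, so $1\le\sigma\le d$. For large $n$ there are flats $V_1,\dots,V_a$ that miss only $u_\sigma(P)=o(n)$ points and whose dimensions $v_i\ge1$ sum to exactly $\sigma$. We may assume that $a$ and the $v_i$ do not depend on $n$. For $I\subseteq[a]$, put $V_I=\sum_{i\in I}V_i$ and $v(I)=\sum_{i\in I}v_i$. Then
\begin{equation}\label{eq:merge}
\rk V_I\ge v(I)+1\qquad\text{for all nonempty }I\subseteq[a],
\end{equation}
since otherwise we could replace these flats by $V_I$ and lower the sum of the dimensions.

We also have $u_{v_i-1}(P\cap V_i)\ge u_{\sigma-1}(P)-u_\sigma(P)=\Omega(n)$. So $V_i$ contains $\Omega(n)$ points of $P$. By Theorem~\ref{thm:lund}, the set $\mathcal H_i$ of spanned hyperplanes of $V_i$, which have rank $v_i$, has size $\Omega(n^{v_i})$. In particular $V_i$ is spanned. A member of $\mathcal H_i$ through a given point $z$ is the span of $z$ and $v_i-1$ points of $P$. Hence a uniformly random $h_i\in\mathcal H_i$ satisfies
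\begin{equation}\label{eq:avoid}
\Pr(z\in h_i)=O(1/n),\qquad\text{uniformly in }z\in\RP^d.
\end{equation}

The next lemma says that random members of the $\mathcal H_i$ obey the rank bound that Rado's theorem \cite{R} gives for generic hyperplanes.

\begin{lemma}\label{lem:rado}
Let $A$ be a flat, let $J\subseteq[a]$, and choose $h_i\in\mathcal H_i$ uniformly and independently for $i\in J$. With probability $1-O(1/n)$, uniformly in $A$,
\[
\rk\Bigl(A+\sum_{i\in J}h_i\Bigr)\ge\min_{I\subseteq J}\bigl(\rk(A+V_I)+v(J\setminus I)\bigr).
\]
\end{lemma}

\begin{proof}
We use induction on $|J|$, the empty case being trivial. Fix $i\in J$. For any flat $B$, with probability $1-O(1/n)$ we have
\[
\rk(B+h_i)\ge\min\{\rk B+v_i,\ \rk(B+V_i)\}.
\]
This is clear if $B$ is skew to $V_i$. Otherwise fix a point $z\in B\cap V_i$. If $z\notin h_i$, then $B+h_i\supseteq V_i$, so \eqref{eq:avoid} applies. Now condition on an $h_i$ that satisfies this inequality for all $B=A+V_I$ with $I\subseteq J\setminus\{i\}$, and apply the induction hypothesis to $A+h_i$ and $J\setminus\{i\}$.
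\end{proof}

\begin{definition}
Let $G$ be a spanned flat and let $J\subseteq[a]$ be nonempty. The pair $(G,J)$ is \emph{admissible} if $V_i\subseteq G$ for all $i\notin J$ and
\[
\rk(G+V_I)\ge\rk G+v(I)+1\qquad\text{for all nonempty }I\subseteq J.
\]
Its \emph{level} is $\rk G+v(J)$. A tuple $(h_i)_{i\in J}$ with $h_i\in\mathcal H_i$ \emph{splits} if the sum $E=G+\sum_{i\in J}h_i$ is direct, $E\cap V_i=h_i$ for all $i\in J$, and every point of $P\cap E$ lies in $G$ or in some $h_i$.
\end{definition}

If a tuple splits and we choose a subflat of each summand, then the only points of $P$ in the sum of these subflats are those in the subflats themselves. We use this repeatedly.

\begin{lemma}\label{lem:split}
If $(G,J)$ is admissible, then a proportion $1-o(1)$ of the tuples split. In particular, $\Omega(n^{v(J)})$ tuples split, and they give distinct flats $E$.
\end{lemma}

\begin{proof}
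Let $m$ be the level, and choose the tuple at random. Always $\rk E\le m$. Lemma~\ref{lem:rado} with $A=G$ shows that the sum is direct with probability $1-O(1/n)$. For a point $y\notin G$, the same lemma with $A=G+y$ shows that $\rk(E+y)\ge m+1$ with probability $1-O(1/n)$. So $\Pr(y\in E)=O(1/n)$.

Apply this to the $o(n)$ points of $P$ outside $G\cup V_1\cup\dots\cup V_a$, and to one point of $V_i\setminus G$ for each $i\in J$. With probability $1-o(1)$ none of these points lies in $E$. Then $E\cap V_i=h_i$ for $i\in J$, as $h_i$ is a hyperplane of $V_i$, and the condition on $P\cap E$ follows.
\end{proof}

\begin{lemma}\label{lem:levels}
There are admissible pairs $(G_m,J_m)$ of level $m$, for $\sigma\le m\le d$, such that $J_\sigma\supseteq\dots\supseteq J_d$ and $|J_m|\ge\min\{a,d+1-m\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:merge} we can start with $(0,[a])$. As long as $G+V_{[a]}$ is not the whole space, add to $G$ a point of $P$ outside $G+V_{[a]}$. This raises the level by one, and the pair stays admissible with $J=[a]$.

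Now suppose that $(G,J)$ is admissible of level $m<d$ and that $G+V_J$ is the whole space. Choose $y\in P\setminus G$, and for $I\subseteq J$ put
\[
\tau(I)=\rk(G+y+V_I)-\rk(G+y)-v(I).
\]
Then $\tau\ge0$ and $\tau(\emptyset)=0$. Let $I_0$ be maximal with $\tau(I_0)=0$, and put $G'=G+y+V_{I_0}$ and $J'=J\setminus I_0$. We have $\rk G'+v(J')=m+1$. For nonempty $I\subseteq J'$,
\[
\rk(G'+V_I)-\rk G'-v(I)=\tau(I_0\cup I)\ge1.
\]
Finally, $G'+V_{J'}$ is still the whole space, so $d+1\le\rk G'+v(J')+|J'|$. Thus $|J'|\ge d-m\ge1$, and $(G',J')$ is the next pair.
\end{proof}

\section{Structure theorem}\label{sec:structure}

We first treat sets with many points off every line or plane. The next two lemmas concern the subsequence chosen in Section~\ref{sec:covers}, and keep its notation. Throughout, $j=k+1\ge3$ is the rank of the flats that we count.

\begin{lemma}\label{lem:manyord}
Suppose that $d\ge k+2$ and that every line misses $\Omega(n)$ points of $P$. Then $P$ has $\Omega(n^2)$ ordinary $k$-flats.
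\end{lemma}

\begin{proof}
Every spanned flat of rank $j+1$ contains an ordinary flat of rank $j$, by Corollary~\ref{cor:hansen}, and each ordinary flat arises at most $n$ times. So we are done whenever there are $\Omega(n^3)$ spanned flats of rank $j+1$. By Theorem~\ref{thm:lund} this is the case if $\sigma\ge j+1$.

Let $\sigma\le j$. Since $j+1\le d$, Lemma~\ref{lem:levels} gives pairs of levels $j$ and $j+1$, with $|J_j|\ge\min\{a,2\}$. The hypothesis gives $\sigma\ge2$, so $v(J_j)\ge2$. If $v_i=1$ for some $i\in J_j$, then $h_i$ is a single point. Every split tuple at level $j$ then gives an ordinary flat $E$, and Lemma~\ref{lem:split} finishes the proof.

Otherwise pick $i\in J_{j+1}\subseteq J_j$, so that $v_i\ge2$. If $v_i\ge3$, Lemma~\ref{lem:split} gives $\Omega(n^3)$ spanned flats of rank $j+1$. If $v_i=2$, we can fix the other entries of the tuple at level $j+1$ so that it splits for $\Omega(n^2)$ choices of the line $h_i$. Let $A$ be the sum of $G_{j+1}$ and the fixed entries. It has rank $j-1\ge2$, so it has an ordinary hyperplane $C$. Each flat $C+h_i$ is ordinary of rank $j$. It meets $V_i$ in $h_i$, so these flats are distinct.
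\end{proof}

\begin{lemma}\label{lem:manyelem}
Suppose that $d\ge2k+1$ and that every plane misses $\Omega(n)$ points of $P$. Then $e_j(P)/n\to\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}, a spanned flat of rank $r$ contains elementary flats of all ranks up to $\lceil r/2\rceil$. If $\sigma\ge2j-1$, there are $\Omega(n^{2j-1})$ spanned flats of rank $2j-1$. An elementary flat of rank $j$ lies in at most $n^{j-1}$ of them, so $e_j(P)=\Omega(n^j)$. We may therefore assume $\sigma\le2j-2$.

We claim that $e_j(P)=\Omega(n^2)$ if some admissible pair $(G,J)$ satisfies
\begin{equation}\label{eq:capacity}
\sum_{i\in J}\Bigl\lceil\frac{v_i}2\Bigr\rceil\ge2
\qquad\text{and}\qquad
\Bigl\lceil\frac{\rk G}2\Bigr\rceil+\sum_{i\in J}\Bigl\lceil\frac{v_i}2\Bigr\rceil\ge j.
\end{equation}
Choose nonnegative integers $w_0\le\lceil\rk G/2\rceil$ and $w_i\le\lceil v_i/2\rceil$ with total $j$ and $\sum_{i\in J}w_i\ge2$. For each split tuple choose elementary flats $R_0\subseteq G$ and $R_i\subseteq h_i$ of these ranks. Their sum $R$ is elementary of rank $j$, and $R\cap V_i=R_i$ for $i\in J$. So each $R$ arises from at most $\prod_{i\in J}n^{v_i-w_i}$ tuples, and the claim follows from Lemma~\ref{lem:split}.

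Since $2j-1\le d$, Lemma~\ref{lem:levels} gives pairs $(G,J)$ and $(G',J')$ of levels $2j-2$ and $2j-1$, with $J'\subseteq J$. Either $|J|\ge2$, or $a=1$, in which case $v_1\ge3$ by hypothesis. So $(G,J)$ satisfies the first condition in \eqref{eq:capacity}. It satisfies the second if $v_i$ is odd for some $i\in J$, so we may assume that these $v_i$ are all even. The pair $(G',J')$ satisfies the second condition. It satisfies the first unless $J'=\{i\}$ and $v_i=2$.

In this last case $|J|\ge2$, so $G'$ contains some $V_t$, and hence $\Omega(n)$ points. Also $\rk G'=2j-3$. By Lemma~\ref{lem:finite}, $e_{j-1}(P\cap G')$ exceeds a function tending to infinity with $n$. There are $\Omega(n^2)$ lines $h_i$ that split, so $\Omega(n)$ points $p\in P$ lie on such lines. For each such $p$ and each elementary $R\subseteq G'$ of rank $j-1$, the flat $R+p$ is elementary. These flats are distinct, as $p$ is the only one of their points outside $G'$.
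\end{proof}

When most points lie on one flat, we use the following count.

\begin{lemma}\label{lem:skew}
Let $P$ be a set of $n$ points, of which $g$ lie off a flat $W$. Let $\mathcal R$ be a family of spanned flats skew to $W$. Then there are at least $(n-2g)|\mathcal R|$ distinct flats $R+p$ with $R\in\mathcal R$, $p\in P\cap W$ and $P\cap(R+p)=(P\cap R)\cup\{p\}$.
\end{lemma}

\begin{proof}
Fix $R$. The flat $R+p$ meets $W$ only in $p$, and two such flats meet only in $R$. So each point of $P\setminus(W\cup R)$ rules out at most one of the $n-g$ choices of $p$. Each remaining flat determines $p$, and determines $R$ as the span of its other points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
(i) Let $W$ be a line containing as many points of $P$ as possible, and let $g=|P\setminus W|$. It suffices to show that $P$ has at least $c\,ng$ ordinary $k$-flats for some $c=c(d)>0$.

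Let $\mathcal R$ be the family of spanned flats of rank $k$ skew to $W$. Since $k+1\le d-1$, each $y\in P\setminus W$ lies in a spanned flat of rank $k+1$ skew to $W$. Lemma~\ref{lem:radon}, applied in these flats, shows that the indicators of the members of $\mathcal R$ span $\RR^{P\setminus W}$. Hence $|\mathcal R|\ge g$. If $g\le n/4$, Lemma~\ref{lem:skew} gives at least $ng/2$ ordinary $k$-flats.

So if no $c$ exists, there is a sequence of sets with $g>n/4$ in which the number of ordinary $k$-flats, divided by $n^2$, tends to zero. That number is positive by Corollary~\ref{cor:hansen}, so $n\to\infty$. This contradicts Lemma~\ref{lem:manyord}.

(ii) Let $W$ be a plane containing as many points of $P$ as possible, and let $g=|P\setminus W|$. If the statement fails, there is a sequence of sets with $e_j(P)\le Kn$ and $g\to\infty$. By Lemma~\ref{lem:manyelem}, eventually $g\le n/4$. Lemma~\ref{lem:skew} then shows that at most $2K$ elementary flats of rank $k$ are skew to $W$.

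Since $2k-1\le d-2$, the spanned flats $F$ of rank $2k-1$ skew to $W$ cover $P\setminus W$. By Lemma~\ref{lem:basic}, each $F$ is the span of its elementary flats of rank $k$, so there are at most $2^{2K}$ flats $F$. By Lemma~\ref{lem:finite}, each contains boundedly many points. So $g$ is bounded, a contradiction.
\end{proof}

\section{Extremal configurations}\label{sec:extremal}

By Theorem~\ref{thm:structure}, an extremal set has only boundedly many points off a line or a plane. It remains to decide how those points are placed. For ordinary flats this is quick.

\begin{proof}[Proof of Theorem~\ref{thm:ordinary}]
Suppose that exactly $d-1$ points lie off a line $W$. They are then independent modulo $W$. A spanned $k$-flat is the span of $k+1$ of them, or of $k$ of them and a point of $P\cap W$, or of $k-1$ of them and $W$. All these flats are ordinary since $k\ge2$, and this gives the stated number.

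Now let $P$ have at most this many ordinary $k$-flats. By Theorem~\ref{thm:structure}, some line $W$ misses only $g=O(1)$ points. Choose $b_1,\dots,b_{d-1}\in P$ forming a basis modulo $W$, and write $B_I$ for the span of $\{b_i:i\in I\}$. The $B_I$ with $|I|=k$ are $\binom{d-1}{k}$ flats skew to $W$.

Suppose that $P\setminus W$ has a further point $y$. We may assume that $y\notin W+b_2+\dots+b_{d-1}$. For each $I\subseteq\{2,\dots,d-1\}$ of size $k-1$, the flat $y+B_I$ has rank $k$ and is skew to $W$. If it is among those already counted, it equals $b_1+B_I$. As $k-1<d-2$, the flats $b_1+B_I$ have only $b_1$ in common, so some $y+B_I$ is new. Lemma~\ref{lem:skew} now gives at least $\bigl(\binom{d-1}{k}+1\bigr)(n-2g)$ ordinary $k$-flats, which is too many for large $n$. Hence $g=d-1$.
\end{proof}

For elementary flats we need to know that dependent sets have noticeably more of them than independent sets do.

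\begin{lemma}\label{lem:gap}
Let $k\ge2$ and $r\ge8k^2+2k+1$. If $Y$ spans a space of rank $r$ and $|Y|>r$, then
\[
e_k(Y)>\binom rk+\frac34\binom r{k-1}.
\]
\end{lemma}

\begin{proof}
For any $t\ge8k^2$, a random $(k-1)$-subset of $[t]$ meets $[k+1]$ with probability at most $(k^2-1)/t<1/8$. Hence
\begin{equation}\label{eq:binom}
\binom{t-k}{k-1}\ge\binom{t-k-1}{k-1}>\frac78\binom t{k-1}.
\end{equation}
Write the minimum of $e_k$ over all spanning sets of rank $t$ as $\binom tk-\delta(t)$. Independent sets show that $\delta(t)\ge0$.

Let $X$ be a dependent spanning set of rank $t\ge8k^2$. Lemma~\ref{lem:hansen} gives an ordinary hyperplane $T+s$ and two further spanned hyperplanes $G_1,G_2$ through $T$. We count three disjoint families of elementary flats of rank $k$: those in $G_1$, those in $G_2$ but not in $T$, and those of the form $R+s$ with $R\subseteq T$. By Lemma~\ref{lem:basic} and \eqref{eq:binom},
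\begin{align}
e_k(X)&\ge\binom{t-1}{k}-\delta(t-1)+\binom{t-k-1}{k-1}+\binom{t-k}{k-1}\notag\\
&>\binom tk-\delta(t-1)+\frac34\binom t{k-1}.\label{eq:gain}
\end{align}
Therefore $\delta(t)\le\max\{0,\delta(t-1)-\frac34\binom t{k-1}\}$ for $t\ge8k^2$. Lemma~\ref{lem:basic} also gives
\[
\delta(t)\le\binom tk-\binom{t-k+1}{k}\le(k-1)\binom t{k-1}.
\]
Starting from $t=8k^2$, we find that $\delta(t)=0$ for all $t\ge8k^2+2k$. Now apply \eqref{eq:gain} with $t=r$.
\end{proof}

For $k=2$ we can do better, using the following consequence of Theorem~\ref{thm:plane}.

\begin{lemma}\label{lem:pairs}
Let $\mathcal P$ be a family of spanned planes, none contained in a flat $F$. If exactly $L$ ordinary lines lie in members of $\mathcal P$ but not in $F$, then $|\mathcal P|\le\binom L2$.
\end{lemma}

\begin{proof}
Each plane has at least three ordinary lines, of which at most one lies in $F$. Any two of the others span the plane.
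\end{proof}

\begin{lemma}\label{lem:lines}
If $Y$ spans a space of rank $r\ge3$ and $|Y|>r$, then $e_2(Y)\ge\binom r2+r-3$.
\end{lemma}

\begin{proof}
If no three points are collinear, then $e_2(Y)\ge\binom{r+1}2$. Otherwise choose a basis $b_1,\dots,b_r\in Y$ such that the line $b_1+b_2$ contains a third point $y$, and put $F_i=b_1+\dots+b_i$. The plane $F_3$ contains at least three ordinary lines. For $i\ge4$, the flat $F_{i-1}$ contains more than $\binom{i-1}2$ spanned lines, because of the line $y+b_3$. Join these lines to $b_i$ and apply Lemma~\ref{lem:pairs}. This gives at least $i$ ordinary lines in $F_i$ that are not in $F_{i-1}$. The total is at least $3+4+\dots+r=\binom r2+r-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elementary}]
Put $r=d-2$. Suppose that $X$ spans a plane, $|X|\ge4$, and $Y$ spans a flat of rank $r$ skew to that plane. Then
\begin{equation}\label{eq:sum}
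e_{k+1}(X\cup Y)=e_{k-1}(Y)\,e_2(X)+e_k(Y)\,|X|+e_{k+1}(Y).
\end{equation}
If $Y$ is independent, the least value of \eqref{eq:sum} is \eqref{eq:main}, by Theorem~\ref{thm:plane}. When $k=2$ and $r=3$, we may also let $Y$ consist of three collinear points and one more point. The least values for these two choices of $Y$ are
\begin{equation}\label{eq:five}
3f(n-3)+3(n-3)+1\qquad\text{and}\qquad4f(n-4)+3(n-4).
\end{equation}
For large $n$, the smaller of them is $\frac92(n-3)+1$ if $n$ is odd and $5(n-4)$ if $n$ is even. This proves all the upper bounds.

Let $P$ attain the minimum. Put $\beta=2$ if $(k,r)=(2,3)$, and $\beta=\frac34\binom r{k-1}$ otherwise. The constructions show that
\begin{equation}\label{eq:budget}
e_{k+1}(P)\le\left(\binom rk+\beta\right)n+O(1).
\end{equation}
Let $W$ be a plane containing as many points of $P$ as possible, and put $X=P\cap W$ and $Y=P\setminus W$. Then $X$ spans $W$, and $|Y|=O(1)$ by Theorem~\ref{thm:structure}. Choose $b_1,\dots,b_r\in Y$ forming a basis modulo $W$, and let $F$ be their span. Let $N$ be the number of elementary flats of rank $k$ skew to $W$. By Lemma~\ref{lem:skew},
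\[
e_{k+1}(P)\ge N(n-O(1)).
\]
Lemma~\ref{lem:basic}, applied in $F$, gives $N\ge1$. So the minimum is $\Theta(n)$.

\medskip\noindent
\emph{The case $k\ge3$ and $d\ge9k^2$.} Here $r\ge8k^2+2k+1$, and \eqref{eq:budget} gives $N\le\binom rk+\beta$. By Lemma~\ref{lem:gap}, $P\cap F=\{b_1,\dots,b_r\}$, so $F$ contains $\binom rk$ elementary flats of rank $k$. A point of $Y\setminus F$ would lie in a spanned flat $F'\ne F$ of rank $r$ skew to $W$. By Lemma~\ref{lem:basic} and \eqref{eq:binom}, $F'$ would contain at least $\binom{r-k}{k-1}>\beta$ elementary flats of rank $k$ not in $F$, which is impossible. So $Y=\{b_1,\dots,b_r\}$, and \eqref{eq:sum} gives the result.

\medskip\noindent
\emph{The case $k=2$.} Call $y\in Y$ \emph{isolated} if it is the only point of $Y$ in $W+y$, and let $u$ be the number of isolated points. An isolated point and an ordinary line of $X$ span an elementary plane. These planes meet $W$ in a line, so they differ from those given by Lemma~\ref{lem:skew}. As $e_2(X)\ge|X|/2$, we deduce from \eqref{eq:budget} that
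\begin{equation}\label{eq:two}
N+\frac u2\le\binom r2+\beta.
\end{equation}
By Lemma~\ref{lem:lines}, or trivially if $P\cap F$ is independent, $F$ contains at least $\binom r2$ ordinary lines.

Suppose that there is a point $y\in Y\setminus F$. We may assume that $y\notin W+b_2+\dots+b_r$. The $\binom{r-1}2$ planes $y+b_i+b_l$ with $2\le i<l\le r$ are skew to $W$ and not contained in $F$. By Lemma~\ref{lem:pairs}, $N\ge\binom r2+r-1$. Since $r-\frac12>\beta$, inequality \eqref{eq:two} forces $u=0$.

So for $i=1,2$ there is a point $b_i'\ne b_i$ of $Y$ in $W+b_i$, and it lies outside $F$. The planes $b_1'+b_i+b_l$ with $2\le i<l\le r$, and the plane $b_1+b_2'+b_3$, are skew to $W$ and not contained in $F$. The last differs from the others, because the line $b_1+b_1'$ meets $W$. Now Lemma~\ref{lem:pairs} gives $N\ge\binom r2+r$, contradicting \eqref{eq:two}.

Hence $Y\subset F$. So \eqref{eq:sum} applies, $N=e_2(Y)$, and $u=|Y|$. If $Y$ is dependent, Lemma~\ref{lem:lines} and \eqref{eq:two} give $r-3+\frac{r+1}2\le\beta$, which is false for $r\ge4$. Thus for $r\ge4$ the set $Y$ is independent, and the minimum is \eqref{eq:main}. For $r=3$, inequality \eqref{eq:two} reads $e_2(Y)+|Y|/2\le5$. As $e_2(Y)\ge3$, either $|Y|=3$, or $|Y|=4$ and three points of $Y$ are collinear. The minimum is therefore the smaller value in \eqref{eq:five}.
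\end{proof}

Some condition beyond $d\ge2k+1$ is needed for \eqref{eq:main}, even when $n-d$ is even. Take $k=5$, $d=11$ and $n$ odd, so that \eqref{eq:main} is $189n+O(1)$. Let $Y$ consist of three points on each of four lines and one further point, spanning a flat of rank $9$. Then $e_5(Y)=81$ and $e_4(Y)=189$, and \eqref{eq:sum} gives a set with only $\frac{351}2n+O(1)$ elementary $5$-flats.

\begin{thebibliography}{99}

\bibitem{BDSW} A. Basit, Z. Dvir, S. Saraf and C. Wolf, \emph{On the number of ordinary lines determined by sets in complex space}, arXiv:1611.08740.

\bibitem{BE} W. Bonnice and M. Edelstein, \emph{Flats associated with finite sets in $P^d$}, Nieuw Arch. Wisk. (3) \textbf{15} (1967), 11--14.

\bibitem{BK} W. Bonnice and L. M. Kelly, \emph{On the number of ordinary planes}, J. Combin. Theory Ser. A \textbf{11} (1971), 45--53.

\bibitem{D} T. Do, \emph{Extending Erd\H{o}s--Beck's theorem to higher dimensions}, arXiv:1607.00048.

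\bibitem{GT} B. Green and T. Tao, \emph{On sets defining few ordinary lines}, Discrete Comput. Geom. \textbf{50} (2013), 409--468.

\bibitem{H65} S. Hansen, \emph{A generalization of a theorem of Sylvester on the lines determined by a finite point set}, Math. Scand. \textbf{16} (1965), 175--180.

\bibitem{H80} S. Hansen, \emph{On configurations in 3-space without elementary planes and on the number of ordinary planes}, Math. Scand. \textbf{47} (1980), 181--194.

\bibitem{KM} L. M. Kelly and W. O. J. Moser, \emph{On the number of ordinary lines determined by $n$ points}, Canad. J. Math. \textbf{10} (1958), 210--219.

\bibitem{KL} M. E. Kroeker and B. Lund, \emph{Ordinary lines, point degrees, and matroid density}, arXiv:2610.21415.

\bibitem{K} J. P. S. Kung, \emph{The Radon transforms of a combinatorial geometry, I}, J. Combin. Theory Ser. A \textbf{26} (1979), 97--102.

\bibitem{L} B. Lund, \emph{Essential dimension and the flats spanned by a point set}, Combinatorica \textbf{38} (2018), 1149--1174; arXiv:1602.08002.

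\bibitem{Me} E. Melchior, \emph{\"Uber Vielseite der projektiven Ebene}, Deutsche Math. \textbf{5} (1940), 461--475.

\bibitem{M} T. Motzkin, \emph{The lines and planes connecting the points of a finite set}, Trans. Amer. Math. Soc. \textbf{70} (1951), 451--464.

\bibitem{R} R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. \textbf{13} (1942), 83--89.

\bibitem{dZ} F. de Zeeuw, \emph{Ordinary lines in space}, arXiv:1803.09524.

\end{thebibliography}

\end{document}
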